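\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{(\mathcal{M})}
\newcommand{\cP}{(\mathcal{P})}
\newcommand{\nh}{\nabla_h}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of global existence and convergence for rotating, stratified, periodic fluids without vertical viscosity.}
\author{Claude}
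\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of S. Scrobogna's theorem on the periodic primitive equations without vertical diffusion: for small and comparable Rossby and Froude numbers the solution is global, and after filtering it converges to the solution of the resonant limit system. The proof is a direct $H^1$ estimate on Fourier series. It gives global existence, and convergence on bounded time intervals, on every torus and for any horizontal average. The convergence is uniform in time when the limit keeps a zero horizontal average. An example shows that the arithmetic condition in the original statement does not always ensure this, and that uniform convergence can then fail.
\end{abstract}

\section{Introduction}

At the scale of an ocean basin, a fluid is constrained by the rotation of the Earth and by its own stratification, and it diffuses much less across horizontal layers than along them. When the two constraints have comparable strength and vertical diffusion is neglected, one is led to the primitive equations
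\begin{equation}\tag{PE$_\eps$}\label{PE}
\partial_tV^\eps+\PP(v^\eps\cdot\nabla V^\eps)+\frac1\eps\PP\cA V^\eps=\mathbf DV^\eps,\qquad \operatorname{div}v^\eps=0,\qquad V^\eps|_{t=0}=V_0,
\end{equation}
on $\T^3=\prod_{j=1}^3\R/2\pi a_j\mathbb Z$. The first three components of $V^\eps$ form the velocity $v^\eps$, and the fourth is the density fluctuation. The operator $\PP$ is the Leray projector acting on the velocity, and
\[
\cA V=(-V^2,\,V^1,\,F^{-1}V^4,\,-F^{-1}V^3),\qquad \mathbf D=\operatorname{diag}(\nu_h,\nu_h,\nu_h,\nu_h')\,\Delta_h,\qquad \Delta_h=\partial_1^2+\partial_2^2,
\]
with $\nu=\min(\nu_h,\nu_h')>0$. The Rossby number is $\eps$ and the Froude number is $\eps F$, where $F>0$ is fixed.

In a periodic box the waves generated by $\PP\cA$ do not disperse, and one filters them by the method of S. Schochet \cite{Schochet}. P. Embid and A. Majda \cite{EM} showed that the quasi-geostrophic part of the resulting limit decouples from the waves. With full viscosity, global regularity for small $\eps$ is due to I. Gallagher \cite{Gallagher} for almost all tori, and to A. Babin, A. Mahalov and B. Nicolaenko \cite{BMN99,BMN00} for all tori. Without vertical viscosity, the local theory goes back to J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier \cite{CDGG}, and the periodic problem with rotation alone was solved by M. Paicu \cite{Paicu}.

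The corresponding result for \eqref{PE} is due to S. Scrobogna \cite{S}. His proof constructs weak solutions of the limit system and splits them into quasi-geostrophic and oscillating parts. It propagates regularity in each part by paradifferential calculus, and returns to \eqref{PE} through a corrector and a stability estimate in $H^{0,-1/2}$. We estimate \eqref{PE} directly, and obtain the limit system afterwards by compactness. No result from the works cited is used.

\subsection{Notation.}

As in \cite{S}, all fields are real, take values in $\R^4$, have zero total average, and have a divergence-free velocity. We write $V=\sum_{k\in\Gamma}V_ke^{ik\cdot x}$, where $\Gamma=(\prod_ja_j^{-1}\mathbb Z)\setminus\{0\}$ and $k=(k_h,k_3)$. The dot product is bilinear. For $X\in\mathbb C^4$ we denote the components by $[X]_j$, and $X\cdot k$ involves the first three only. A \emph{triad} is a triple $(k,m,n)\in\Gamma^3$ with $k+m+n=0$. Sums without a stated range are over triads.

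The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ with normalized measure, or to $\ell^2$, and $P_N$ is the projection onto $\{|k|\le N\}$. We set $\|V\|_{H^{0,\sigma}}=\|(1+k_3^2)^{\sigma/2}V_k\|$. For an interval $I$, the space $X^\sigma(I)$ consists of the $V\in\mathcal C(I;H^{0,\sigma})$ such that
\[
\|V\|_{X^\sigma(I)}^2=\sup_I\|V\|_{H^{0,\sigma}}^2+\int_I\|\nh V\|_{H^{0,\sigma}}^2<\infty .
\]
Constants may depend on the torus, $F$, the viscosities, $s$, $V_0$ and their subscripts. They never depend on $\eps$, on time, or on the parameters $\theta$ and $M$ introduced below.

\subsection{Results.}

Let $\cL(\tau)=e^{-\tau\PP\cA}$. The filtered field $U^\eps=\cL(-t/\eps)V^\eps$ solves
\begin{equation}\tag{S$_\eps$}\label{S}
\partial_tU^\eps+\cQ^\eps(U^\eps,U^\eps)=\DD^\eps U^\eps,\qquad U^\eps|_{t=0}=V_0,
\end{equation}
where $\cQ^\eps$ and $\DD^\eps$ are the transport and diffusion terms conjugated by $\cL(t/\eps)$. Their weak limits $\cQ^0$ and $\DD^0$, computed in Section \ref{sec:filter}, define the \emph{limit system} (S$_0$). The waves have frequencies $\pm\omega(k)$, where
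\begin{equation}\label{omega}
\omega(k)=\Big(1+(F^{-2}-1)\frac{|k_h|^2}{|k|^2}\Big)^{1/2}.
\end{equation}

\begin{definition}
The torus satisfies $\cM$ if no wave with zero horizontal frequency takes part in a three-wave resonance. That is, $|\omega(k)\pm\omega(m)|\ne1$ whenever $k_h=-m_h\neq0$ and $k+m\ne0$.
\end{definition}

Every non-resonant torus satisfies $\cM$. By \eqref{omega}, so does every torus when $1/2\le F\le2$ and $F\ne1$.

\begin{theorem}\label{main}
Let $\T^3$ be any torus, $F\neq1$, $s>1$ and $V_0\in H^{0,s}$. There is $\eps_0>0$ such that the following holds.
\begin{enumerate}
\item[(i)] For $0<\eps\le\eps_0$, system \eqref{PE} has a solution $V^\eps$, bounded in $X^s(\R_+)$ uniformly in $\eps$. The limit system has a solution $U\in X^s(\R_+)$. For every $T<\infty$ these solutions are unique in $X^1([0,T])$, and for $0\le\sigma<s$
\[
V^\eps-\cL(t/\eps)U\to0\quad\text{in }X^\sigma([0,T])\quad\text{as }\eps\to0 .
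\]
\item[(ii)] If $U(t)$ has zero horizontal average for all $t$, the convergence holds in $X^\sigma(\R_+)$.
\item[(iii)] This is the case if $V_0$ has zero horizontal average and the torus satisfies $\cM$.
\end{enumerate}
\end{theorem}

\begin{rem}
The main theorem of \cite{S} is Theorem 1.15 there. It asserts convergence in $X^\sigma(\R_+)$, $1\le\sigma<s$, for data in $H^{0,s}$ with zero horizontal average, and takes $U$ from Theorem 1.13, where $F\ne1$. It has two further hypotheses. The first is that the initial potential vorticity lies in $H^{0,s}$, which we do not need. The second is the condition $\cP$: either the torus is non-resonant, or $F^2\in\mathbb Q$ and, up to exchanging $a_1$ and $a_2$, the number $a_3^2/a_1^2$ is rational while $a_3^2/a_2^2$ is not algebraic of degree at most four.

In \cite{S}, condition $\cP$ serves only to deduce $\cM$, and from it the conservation of the horizontal average (Lemma 5.7). With $\cM$ in place of $\cP$, that theorem is contained in Theorem \ref{main}. However, the second alternative of $\cP$ does not imply $\cM$, because $a_2$ disappears from the resonance relation when $k_2=m_2=0$. On such exceptional tori, part (i) still gives the whole conclusion except uniformity in time. Uniformity can fail there, so this correction of the hypothesis cannot be omitted.
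\end{rem}

\begin{prop}\label{counter}
There are viscosities, a number $F\ne1$, a torus satisfying $\cP$, and a trigonometric polynomial $V_0$ with zero horizontal average, for which $V^\eps-\cL(t/\eps)U$ does not tend to zero in $X^1(\R_+)$.
\end{prop}

The idea behind Theorem \ref{main} is to imitate the enstrophy estimate for two-dimensional flows, in the norm $\|V\|^2+F^{-2}\|\nh V\|^2+\|\partial_3V\|^2$. The purely quasi-geostrophic triads cancel in this norm. All other resonant triads are so few that they obey a two-dimensional bound. The remaining triads either oscillate in time or carry a high frequency.

The ingredients have known sources. The cancellation is the conservation of potential enstrophy of J. Charney \cite{Charney}. Counting resonances to improve a product law comes from \cite{BMN99,BMN00}, and from \cite{Paicu} in the anisotropic setting; mixed near-resonances are counted in \cite{CS}. The commutator estimate is of Kato--Ponce type \cite{KP}, and uses $\partial_3v^3=-\operatorname{div}_hv^h$ as in \cite{CDGG}. Time-dependent Fourier weights are used in \cite{FT}. Our integration by parts in time is the device of \cite{Schochet} applied to an energy; see \cite{LLS} for corrected energies in a fully dissipative model. Proposition \ref{counter} rests on the triad instability of \cite{Hasselmann}.

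The sections are arranged as follows.
\begin{itemize}
\item Sections \ref{sec:prelim} and \ref{sec:filter} give a convolution inequality and the count of resonances.
\item Section \ref{sec:prop} proves the uniform global bound, and Section \ref{sec:conv} deduces Theorem \ref{main}.
\item Section \ref{sec:energy} proves the three trilinear estimates used on the way.
\item Section \ref{sec:counter} proves Proposition \ref{counter}. It plays no part in the proof of the theorem.
\end{itemize}

\section{Preliminaries.}\label{sec:prelim}

For $0\le\theta\le F^{-2}$ we set
\[
\rho_k=(1+\theta|k_h|^2+k_3^2)^{1/2},\qquad (A,B)_r=\sum_{k\in\Gamma}\rho_k^{2r}A_k\cdot B_{-k},\qquad \|A\|_r^2=(A,A)_r .
\]
This is the norm of $H^{0,r}$ if $\theta=0$, and is equivalent to the isotropic $H^r$ norm if $\theta>0$. For $0\le r<s$ and $\eta>0$,
\begin{equation}\label{interp}
\|A\|_r\le\eta\|A\|_s+C_\eta\|A\| .
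\end{equation}
We call a set of triads \emph{sparse} if one of the three vertical frequencies has the following property: once it is fixed, together with $k_h,m_h,n_h$, at most eight triads of the set remain.

\begin{lemma}\label{conv}
Let $f,g,h$ be nonnegative sequences on $\Gamma$, with $f_k=0$ when $k_h=0$. Then
\[
\sum f_kg_mh_n\le C\,\big\|(1+k_3^2)^{3/8}f\big\|\,\Big(\|g\|\,\big\||n_h|h\big\|+\big\||m_h|g\big\|\,\|h\|\Big).
\]
If the sum is restricted to a sparse set, the weight $(1+k_3^2)^{3/8}$ can be dropped.
\end{lemma}

\begin{proof}
Fix the horizontal frequencies, and let a bar denote the $\ell^2$ norm in the vertical frequency. By Young's inequality the vertical sum is at most $\|f(k_h,\cdot)\|_{\ell^1}\,\bar g\,\bar h$, and the $\ell^1$ norm is controlled by the weighted $\ell^2$ norm. On a sparse set, say with $n_3$ as the distinguished frequency, the vertical sum is at most
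\[
\Big(\sum_{k_3,m_3}f_k^2g_m^2\Big)^{1/2}\Big(8\sum_{n_3}h_n^2\Big)^{1/2}=\sqrt8\,\bar f\,\bar g\,\bar h .
\]
It remains to bound a horizontal sum $\sum\bar f(k_h)\bar g(m_h)\bar h(n_h)$ over $k_h\ne0$. By symmetry, consider the terms with $|m_h|\le|n_h|$. There $n_h\ne0$, so each $n_h$ occurs with at most $C|n_h|^2$ values of $m_h$. The same Cauchy--Schwarz inequality gives the bound $C\|\bar f\|\,\|\bar g\|\,\||n_h|\bar h\|$.
\end{proof}

\section{The filtering operator and its resonances.}\label{sec:filter}

At frequency $k$, the operator $\PP\cA$ acts on $\{X\in\mathbb C^4:X\cdot k=0\}$ as a real skew-symmetric matrix. For $k_h\neq0$, take the orthonormal basis
\[
(-k_2,k_1,0,0)/|k_h|,\qquad (k_3k_h/|k_h|,\,-|k_h|,\,0)/|k|,\qquad (0,0,0,1).
\]
The entries above the diagonal are then, up to sign, $k_3/|k|$, $0$ and $|k_h|/(F|k|)$. Hence the eigenvalues are $ia\omega(k)$ with $a\in\{0,\pm1\}$, and this is also clear for $k_h=0$. The kernel is spanned by $(-k_2,k_1,0,-Fk_3)$.

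Let $V_k=\sum_aV_k^a$ be the corresponding orthogonal decomposition. Then $V^a_k\cdot k=0$ and $|V_k^a|\le|V_k|$. The group $\cL(\tau)$ multiplies $V^a_k$ by $e^{-ia\omega(k)\tau}$, so it preserves all our norms. With
\[
\phi=a\omega(k)+b\omega(m)+c\omega(n)
\]
we have
\begin{equation}\label{Q}
\begin{aligned}
(\cQ^\eps(A,B),W)&=\sum\sum_{a,b,c}e^{-it\phi/\eps}\,i(A_k^a\cdot m)(B_m^b\cdot W_n^c),\\
(\DD^\eps A)_k&=\sum_{a,b}e^{it(a-b)\omega(k)/\eps}\,(\mathbf D_kA_k^b)^a ,
\end{aligned}
\end{equation}
where $\mathbf D_k$ is the symbol of $\mathbf D$. The limits $\cQ^0$ and $\DD^0$ are obtained by keeping the terms with $\phi=0$ and with $a=b$, respectively. Since $A^a_k\cdot m=-A^a_k\cdot n$, exchanging $(m,b)$ and $(n,c)$ gives the first of the following relations; the second follows from orthogonality. For all $\eps\ge0$,
\begin{equation}\label{structure}
(\cQ^\eps(A,B),B)=0,\qquad(\DD^\eps B,B)\le-\nu\|\nh B\|^2 .
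\end{equation}

\begin{lemma}\label{count}
Let $F\ne1$ and $(a,b,c)\ne(0,0,0)$. The triads with $\phi=0$ and $(k_h,m_h,n_h)\ne0$ form a sparse set.
\end{lemma}

\begin{proof}
By symmetry assume $c\ne0$, and fix $k_h,m_h$ and $n$. At least two horizontal frequencies are nonzero. We count the possible $k_3$, with $m_3=-n_3-k_3$. If $a=b=0$ there are none. If, say, $a\ne0=b$, then $\omega(k)=\omega(n)$, that is $|k_h||n|=|n_h||k|$. This forces $n_h\ne0$ and determines $|k_3|$.

If $ab\ne0$, then $k_3$ is a root of
\[
|k|^4|m|^4\big((\omega(k)+\omega(m))^2-\omega(n)^2\big)\big((\omega(k)-\omega(m))^2-\omega(n)^2\big).
\]
By \eqref{omega} this is a polynomial in $k_3$ of degree at most eight. As $k_3\to\infty$, its last factor tends to $-\omega(n)^2\neq0$. Also $\omega(k)+\omega(m)$ tends to $2$ without being equal to $2$, since its difference with $2$ has the sign of $1-F$. So the polynomial is nonzero for large $k_3$, and has at most eight roots.
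\end{proof}

\section{Propagation of regularity, uniformly in $\eps$.}\label{sec:prop}

We use two estimates, proved in Section \ref{sec:energy}. For a triad and labels $a,b,c$, put
\[
J(V)=i(V^a_k\cdot m)(\rho_n-\rho_m)\rho_n\,(V^b_m\cdot V^c_n).
\]

\begin{lemma}\label{tame}
If $V$ is a trigonometric polynomial, then
\begin{equation}\label{tameq}
|(v\cdot\nabla V,V)_s|\le C\|\nh V\|_s\big(\|V\|_1\|\nh V\|_{s-1/4}+\|V\|_s\|\nh V\|_1\big).
\end{equation}
Moreover $(v\cdot\nabla V,V)_1$ is the sum of $J(V)$ over all triads and labels, and
\begin{equation}\label{J}
|J(V)|\le C\big(|k_h|\rho_m+\rho_k|m_h|\big)\rho_n|V_k||V_m||V_n| .
\end{equation}
\end{lemma}

\begin{lemma}\label{res}
If in addition $\theta=F^{-2}$, then $\big|\sum_{\phi=0}J(V)\big|\le C\|\nh V\|\,\|V\|_1\|\nh V\|_1$.
\end{lemma}

In the rest of this section $V=P_MV$ solves the Galerkin system
\[
\partial_tV+P_M\PP(v\cdot\nabla V)+\eps^{-1}\PP\cA V=\mathbf DV,\qquad V(0)=P_MV_0,
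\]
and $U=\cL(-t/\eps)V$. This ordinary differential equation has a global solution, because
\begin{equation}\label{energy}
\|V(t)\|^2+2\nu\int_0^t\|\nh V\|^2\le\|V(0)\|^2\le\|V_0\|^2 .
\end{equation}
The coefficient of $v\cdot\nabla V$ at frequency $n$ is $\sum_{k+m=n}i(V_k\cdot n)V_m$. Its terms with $k_h=m_h=0$ vanish, since then $[V_k]_3=0$. By Cauchy--Schwarz and \eqref{energy},
\begin{equation}\label{slow}
|\partial_tU_n|\le C|n|\,\|\nh V\| .
\end{equation}
Hence $\|P_NV\|^2=\|P_NU\|^2$ changes by at most $C_N\sqrt t$ on $[0,t]$. Subtracting this from \eqref{energy},
\begin{equation}\label{early}
\|(1-P_N)V(t)\|^2+2\nu\int_0^t\|\nh V\|^2\le\|(1-P_N)V_0\|^2+C_N\sqrt t .
\end{equation}
In particular $\int_0^t\|\nh V\|^2\to0$ as $t\to0$, uniformly in $\eps$ and $M$.

\begin{prop}\label{bound}
There is $\eps_0>0$ such that, for $\eps\le\eps_0$, all $M$ and all $t_1>0$,
\[
\|V\|_{X^s(\R_+)}\le C,\qquad \sup_{t\ge t_1}\|V\|_{H^s}^2+\int_{t_1}^\infty\|\nh V\|_{H^s}^2\le C_{t_1}.
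\]
\end{prop}

\begin{proof}
Let $\theta$ depend on time, with $0\le s\theta'\le\nu/2$. Then $\partial_t\rho_k^{2s}\le\frac\nu2|k_h|^2\rho_k^{2s}$, and \eqref{tameq} gives
\begin{equation}\label{high}
\ddt\|V\|_s^2+\frac{3\nu}2\|\nh V\|_s^2\le C\|\nh V\|_s\big(\|V\|_1\|\nh V\|_{s-1/4}+\|V\|_s\|\nh V\|_1\big).
\end{equation}

\emph{Step 1: short times.} Take $\theta=\nu t/(2s)$ and $R_0=\|V_0\|_{H^{0,s}}+1$. As long as $\|V\|_s\le R_0$, inequalities \eqref{high} and \eqref{interp} yield
\[
\|V(t)\|_s^2+\nu\int_0^t\|\nh V\|_s^2\le(R_0-1)^2+C\int_0^t\|\nh V\|^2 .
\]
By \eqref{early} there is $t_0>0$, independent of $\eps$ and $M$, such that on $[0,t_0]$ the right-hand side is less than $R_0^2$ and $\theta\le F^{-2}$. By continuity the bound holds on all of $[0,t_0]$. Since $\theta>0$ for $t>0$, this proves both estimates up to time $t_0$.

\emph{Step 2: $H^1$ controls $H^s$.} From now on $\theta=F^{-2}$ and
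\[
Y_r(t)=\|V(t)\|_r^2+\nu\int_{t_0}^t\|\nh V\|_r^2 .
\]
By Step 1, $Y_1(t_0)\le Y_s(t_0)\le K$ with $K$ independent of $\eps$ and $M$. Suppose that $Y_1\le R$ on $[t_0,T]$. Then \eqref{high} and \eqref{interp} give
\[
Y_s'\le C\|\nh V\|_1^2\,Y_s+C_R\|\nh V\|^2 .
\]
By Gronwall's lemma and \eqref{energy}, $Y_s\le R'$ on $[t_0,T]$, where $R'$ depends on $R$ but not on $T$.

\emph{Step 3: the $H^1$ estimate.} We have $\ddt\|V\|_1^2+2\nu\|\nh V\|_1^2\le-2\sum J(V)$, the sum being over all triads and labels. Fix $N$ and split it into three parts.

\emph{Triads with a frequency larger than $N$.} By \eqref{J} and symmetry it suffices to consider the factor $|k_h|\rho_m\rho_n$. One of $|m|,|n|$ exceeds $N/2$, so $\rho_m\rho_n\le CN^{1-s}\rho_m^s\rho_n^s$. By Lemma \ref{conv} this part is at most $CN^{1-s}\|\nh V\|_1\|V\|_s\|\nh V\|_s$. Its time integral is at most $CN^{1-s}R'^{3/2}$.

\emph{The other terms with $\phi\ne0$.} They are finite in number, and $J(V)=e^{-it\phi/\eps}J(U)$. By \eqref{J} we may assume that at least two horizontal frequencies are nonzero. So when one factor of $J(U)$ is differentiated in time, one of the other two is bounded by $C\|\nh V\|$. By \eqref{slow}, $|\partial_tJ(U)|\le C_N\|\nh V\|^2$, which is integrable on $\R_+$. An integration by parts bounds the integral of this part over any $[t_0,t]$ by $C_N\eps$.

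\emph{The other terms with $\phi=0$.} Lemma \ref{res}, applied to $P_NV$, bounds their contribution by
\[
\nu\|\nh V\|_1^2+C_*\|\nh V\|^2\|V\|_1^2,
\]
with $C_*$ independent of $N$ and $R$.

Altogether, on $[t_0,T]$,
\[
Y_1(t)\le K+CN^{1-s}R'^{3/2}+C_N\eps+C_*\int_{t_0}^t\|\nh V\|^2\,Y_1 .
\]
Take $R=2(K+1)\exp(C_*\|V_0\|^2/2\nu)$. Choose $N$, and then $\eps_0$, so that the two middle terms add up to at most $1$. Gronwall's lemma and \eqref{energy} give $Y_1\le R/2$ on $[t_0,T]$. By continuity $Y_1\le R$ for all $t\ge t_0$, and Step 2 concludes.
\end{proof}

\section{Convergence as $\eps\to0$.}\label{sec:conv}

From now on $\theta=0$. The next lemma is also proved in Section \ref{sec:energy}.

\begin{lemma}\label{stab}
Let $\eps\ge0$ and $A,B,W\in X^1([0,T])$. The series for $(\cQ^\eps(A,B),W)$ converges absolutely in $L^1(0,T)$, and
\[
|(\cQ^\eps(W,B),W)|\le\frac\nu4\|\nh W\|^2+C\big(\|B\|_1^8+\|\nh B\|_1^2\big)\|W\|^2 .
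\]
\end{lemma}

\subsection{Proof of Theorem \ref{main} (i) and (ii).}

\emph{Uniqueness.} By Lemma \ref{stab}, $L^2$ energy estimates for solutions of \eqref{S} in $X^1([0,T])$ may be performed coefficient by coefficient and then summed. This holds for all $\eps\ge0$. By \eqref{structure}, such solutions satisfy the energy inequality between any two times. The difference $W$ of two solutions $A$ and $B$ satisfies
\[
\ddt\|W\|^2\le C\big(\|B\|_1^8+\|\nh B\|_1^2\big)\|W\|^2,
\]
so Gronwall's lemma gives uniqueness.

\emph{Compactness.} Consider all the filtered Galerkin solutions with $\eps\le\eps_0$. Their high-frequency parts tend to zero in $X^0(\R_+)$, uniformly, as the cutoff $N$ tends to infinity. This follows from \eqref{early} on a short interval $[0,t_1]$, and from the $H^s$ bound of Proposition \ref{bound} on $[t_1,\infty)$. For fixed $N$, their low-frequency parts are bounded and equicontinuous, by \eqref{energy} and \eqref{slow}. By Ascoli's theorem the family is relatively compact in $X^0([0,T])$. The inequality
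\begin{equation}\label{Xinterp}
\|W\|_{X^\sigma}\le C\|W\|_{X^0}^{1-\sigma/s}\|W\|_{X^s}^{\sigma/s}
\end{equation}
then gives relative compactness in $X^\sigma([0,T])$ for every $\sigma<s$ and $T<\infty$.

\emph{The two limits.} Let $W$ be a fixed trigonometric polynomial. Writing $A^a_k\cdot m=-A^a_k\cdot n$, we see that the absolute values of the terms of $(\cQ^\eps(A,B),W)$ sum to at most $C_W\|A\|\,\|B\|$. So we can let $M\to\infty$ along a subsequence, and obtain a global solution $U^\eps$ of \eqref{S}. It inherits the bounds and the compactness above.

Now let $U$ be a limit of $U^\eps$ along a sequence $\eps\to0$. By the same bound, we may replace $U^\eps$ by $U$ in the nonlinear term of the weak formulation, and likewise in the diffusion term. The oscillating terms of \eqref{Q} then tend to zero, by the Riemann--Lebesgue lemma and dominated convergence. Thus $U$ solves (S$_0$), and by uniqueness the whole family converges. Both $U^\eps$ and $U$ have bounded $X^s(\R_+)$ norms by Fatou's lemma. Their continuity in $H^{0,s}$ itself is checked in Remark \ref{cont}. This proves (i).

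\emph{Large times.} If $U$ has zero horizontal average, then $\|U\|\le C\|\nh U\|\in L^2(\R_+)$. So $\|U(T)\|$ is as small as we like for a suitable $T$. By the energy inequality from time $T$ and by (i),
\[
\limsup_{\eps\to0}\|U^\eps-U\|_{X^0(\R_+)}\le C\|U(T)\| .
\]
Hence $U^\eps\to U$ in $X^0(\R_+)$, and \eqref{Xinterp} gives (ii).\qed

\subsection{The horizontal average: proof of Theorem \ref{main} (iii).}

Let $W$ be a trigonometric polynomial depending only on $x_3$. Since $(\DD^0U,W)=0$, it suffices to show that $(\cQ^0(U,U),W)=0$. In \eqref{Q} we have $n_h=0$, so $\omega(n)=1$ and $U^a_k\cdot m=-n_3[U_k^a]_3$. The fourth row of the eigenvalue equation reads
\[
[U_k^a]_3=-iFa\,\omega(k)[U_k^a]_4 .
\]
Only the terms with $a\ne0$ and $k_h=-m_h\ne0$ can therefore contribute.

If $c\ne0$, no such term is resonant: for $b=0$ because $\omega(k)\ne1$, and for $b\neq0$ by $\cM$. If $c=0$, only the fourth component of $W_n^0$ is nonzero, and the term equals
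\[
-Fn_3\,a\omega(k)\,[U^a_k]_4[U^b_m]_4[W^0_n]_4 .
\]
Since $a\omega(k)+b\omega(m)=0$, these terms cancel in pairs when $(k,a)$ and $(m,b)$ are exchanged.\qed

\section{Proofs of the energy estimates.}\label{sec:energy}

\begin{proof}[Proof of Lemma \ref{tame}]
Exchanging $m$ and $n$ shows that $\sum(V_k\cdot m)\rho_m^r\rho_n^r(V_m\cdot V_n)=0$. Hence
\[
(v\cdot\nabla V,V)_r=\sum i(V_k\cdot m)(\rho_n^r-\rho_m^r)\rho_n^r\,(V_m\cdot V_n),
\]
which for $r=1$ is the sum of the $J(V)$. If $X\cdot k=0$, then $|k_3[X]_3|\le|k_h||X|$, and so
\[
|k_3||X\cdot m|\le\big(|k_3||m_h|+|k_h||m_3|\big)|X| .
\]
Also $|\rho_n-\rho_m|\le\sqrt\theta|k_h|+|k_3|$ and $\sqrt\theta|m|\le C\rho_m$. Therefore
\[
|\rho_n-\rho_m|\,|X\cdot m|\le C\big(|k_h|\rho_m+\rho_k|m_h|\big)|X| ,
\]
which proves \eqref{J}. Next, $|\rho_n^s-\rho_m^s|\le C(\rho_k^{s-1}+\rho_m^{s-1})|\rho_n-\rho_m|$. Using the symmetry in $k$ and $m$,
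\begin{equation}\label{major}
|(v\cdot\nabla V,V)_s|\le C\sum|k_h|\big(\rho_k^{s-1}\rho_m+\rho_m^s\big)\rho_n^s\,|V_k||V_m||V_n| .
\end{equation}
By Lemma \ref{conv} the two parts of this sum are bounded by
\[
C\|\nh V\|_{s-1/4}\big(\|V\|_1\|\nh V\|_s+\|\nh V\|_1\|V\|_s\big)\quad\text{and}\quad C\|\nh V\|_{3/4}\|V\|_s\|\nh V\|_s .
\]
This gives \eqref{tameq}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{res}]
The terms with $a=b=c=0$ add up to $(z\cdot\nabla Z,Z)_1$, where $Z$ is the kernel part of $V$ and $z$ is its velocity. There is a real function $\psi$ with $Z=(-\partial_2\psi,\partial_1\psi,0,-F\partial_3\psi)$. Put $(d_1,d_2,d_3)=(\partial_1,\partial_2,F\partial_3)$ and $\nh^\perp=(-\partial_2,\partial_1)$. Since $\theta=F^{-2}$,
\[
F^2(z\cdot\nabla Z,Z)_1=\sum_{j=1}^3(d_jz\cdot\nabla Z,d_jZ)=\sum_{j,l=1}^3\int\big(\nh^\perp d_j\psi\cdot\nh d_l\psi\big)\,d_jd_l\psi=0,
\]
because the integrand is antisymmetric in $j$ and $l$. For every other choice of labels, use \eqref{J}, Lemma \ref{count} and the sparse case of Lemma \ref{conv}. Up to exchanging $k$ and $m$, the sequences are $f=|k_h||V_k|$ and $g=h=\rho|V|$.
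\end{proof}

\begin{proof}[Proof of Lemma \ref{stab}]
If $X\cdot k=0$, then
\begin{equation}\label{vertical}
|[X]_3|\le|k_h||k|^{-1}|X| .
\end{equation}
So each term of $(\cQ^\eps(A,B),W)$ is bounded by $(|m_h|+|k_h||k|^{-1}|m_3|)|A_k||B_m||W_n|$. Apply Lemma \ref{conv} to the first part with $f=|m_h||B_m|$, and to the second with $f=|k_h||k|^{-1}|A_k|$. In the second case the weighted norm of $f$ is at most $C\||k_h|^{3/4}A_k\|$. This is bounded both by $C\|\nh A\|$ and by $C\|A\|^{1/4}\|\nh A\|^{3/4}$. The sum of the absolute values is therefore at most
\[
C\|\nh B\|_1\big(\|A\|\,\|\nh W\|+\|\nh A\|\,\|W\|\big)+C\|B\|_1\|A\|^{1/4}\|\nh A\|^{3/4}\|\nh W\| .
\]
This is integrable in time. For $A=W$, Young's inequality gives the claim.
\end{proof}

\begin{rem}\label{cont}
Let $U$ be one of the solutions of \eqref{S}, $\eps\ge0$, constructed in Section \ref{sec:conv}. Repeat the proof of \eqref{tameq} in the series \eqref{Q}, with the bounded weight $w_k=\min(\rho_k^s,N)$ in place of $\rho_k^s$. Lemma \ref{stab} justifies the rearrangements. The majorant \eqref{major} remains valid, since $|w_n-w_m|\le|\rho_n^s-\rho_m^s|$. Hence $|\ddt\|w_kU_k\|^2|\le C\|\nh U\|_s^2$ uniformly in $N$, and $\|U(t)\|_s$ is continuous. As $U$ is weakly continuous in $H^{0,s}$, it is strongly continuous.
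\end{rem}

\section{Proof of Proposition \ref{counter}.}\label{sec:counter}

Take $F=3$, $\nu_h=\nu_h'=1$ and $(a_1,a_2,a_3)=(1,\pi,1/\mu)$ with $\mu=\sqrt{3/5}$. Then $\cP$ holds and $\DD^\eps=\Delta_h$. We build a limit solution which generates a horizontal average and tends to an unstable equilibrium. We then show that the solutions of \eqref{PE} cannot all follow it forever.

\medskip
\emph{Step 1: the limit solution.} Call $(k,\lambda)$ a \emph{mode} if $i\lambda$ is an eigenvalue of $\PP\cA$ at frequency $k$. The form $\cQ^0$ sends two modes to their sum if that sum is a mode, and to zero otherwise. The pairs $(p_j,j/3)$ below are modes, with eigenvectors $e_j$:
\[
\begin{array}{llll}
p_0=(-2,0,\mu),&p_1=(1,0,0),&p_2=(-1,0,\mu),&p_3=(0,0,\mu),\\[2pt]
e_0=(0,2,0,3\mu),&e_1=(0,0,1,i),&e_2=(\mu,-\frac32i\mu,1,\frac i2),&e_3=(i,1,0,0).
\end{array}
\]
Here $\frac13\le\omega\le1$, and $\omega(k)$ equals $\frac13$, $\frac23$ or $1$ exactly when $k_3=0$, $|k_3|=\mu|k_h|$ or $k_h=0$, respectively. Go through the sums of two of the eight modes $\pm(p_j,j/3)$. Up to sign, the only sums that are modes are the three coming from $p_1+p_2=p_3$, and $(2p_0,0)$. The last is not excited, since $e_0\cdot p_0=0$.

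Inputs $Xe^{ik\cdot x}$ and $X'e^{im\cdot x}$ contribute
\[
-i\big[(X\cdot m)X'+(X'\cdot k)X\big]\cdot\bar e/|e|^2
\]
to the coefficient of an eigenvector $e$ at frequency $k+m$ in $-\PP(v\cdot\nabla V)$. We have $|e_1|^2=|e_3|^2=2$ and $|e_2|^2=16/5$. It follows that $U=2\operatorname{Re}\sum_jz_je_je^{ip_j\cdot x}$ solves the limit equation when
\[
z_0'=-4z_0,\qquad z_1'=-z_1+\tfrac14\bar z_2z_3,\qquad z_2'=-z_2+\tfrac5{16}\bar z_1z_3,\qquad z_3'=-\tfrac34z_1z_2 .
\]
Let $r=\sqrt5/2$, and let $V_0$ correspond to $z(0)=(1,L,rL,0)$ with $L>0$. It has zero horizontal average. The solution stays real, with $z_2=rz_1$, and $\frac{3r}8z_1^2-z_3+\frac r8z_3^2$ is constant. So $z_0,z_1,z_2$ decay exponentially, while $z_3$ decreases to a limit $-\zeta$, and $\zeta\to\infty$ as $L\to\infty$. Fix $L$ so that $\gamma=r\zeta/4-1>0$. Let $U_\infty$ be the limit of $U(t)$, which depends only on $x_3$.

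For a field $W$ put $z_j(W)=W_{p_j}\cdot\bar e_j/|e_j|^2$ and $\ell(W)=\operatorname{Re}(rz_1(W)-z_2(W))$. Suppose that $W$ solves the limit equation linearized at $U$. By the list of sums above, $z_1(W)$ and $z_2(W)$ obey the linearizations of the equations for $z_1$ and $z_2$. This gives
\begin{equation}\label{growth}
\ddt\ell(W)=\Big(-1-\frac r4z_3\Big)\ell(W),\qquad\text{where}\quad-1-\frac r4z_3(t)\to\gamma .
\end{equation}
The equation linearized at $U_\infty$ links $(k,\lambda)$ only to $(k,\lambda)\pm(p_3,1)$. Since $|\lambda|\le1$, it splits into countably many constant-coefficient systems of size at most three. Fix $\alpha\in(0,\gamma)$ which is not the real part of an eigenvalue of any of them. Then this equation has no nonzero solution on $\R$ that satisfies $\|Y(t)\|\le e^{\alpha t}$ for all $t\in\R$.

\medskip
\emph{Step 2: two nearby solutions.} Define $G$ by $G(t/\eps)=\Delta_hV_0-\cQ^\eps(V_0,V_0)$. We have $\ell(\Delta_hV_0)=0$. The non-resonant relation $p_0+p_1=p_2$ and the formula of Step 1 give
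\[
\ell(G(0))=-\tfrac9{10}r^2L-\tfrac9{32}L\neq0 .
\]
Fix $\tau>0$ such that $W_0=\int_0^\tau G$ satisfies $\ell(W_0)\ne0$. An $L^2$ estimate on $U^\eps-V_0$ gives $\|U^\eps(t)-V_0\|\le Ct$ for $t\le1$. By \eqref{S}, $\eps^{-1}(U^\eps(\eps\tau)-V_0)$ then tends to $W_0$ coefficientwise.

Suppose that convergence in $X^1(\R_+)$ holds for both data $V_0$ and $\cL(\tau)V_0$. We derive a contradiction, which proves the proposition for one of them. Let $\widetilde V^\eps$ solve \eqref{PE} with data $\cL(\tau)V_0$, and set
\[
A^\eps(t)=U^\eps(t+\eps\tau),\qquad B^\eps(t)=\cL(-\tau-t/\eps)\widetilde V^\eps(t),\qquad W^\eps=A^\eps-B^\eps .
\]
The limit equation commutes with $\cL(\tau)$, so $A^\eps$ and $B^\eps$ both tend to $U$ in $X^1(\R_+)$. With $t/\eps$ replaced by $\tau+t/\eps$ in \eqref{Q},
\begin{equation}\label{diff}
\partial_tW^\eps+\cQ^\eps(A^\eps,W^\eps)+\cQ^\eps(W^\eps,B^\eps)=\Delta_hW^\eps,\qquad\|W^\eps(0)\|\le C\eps .
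\end{equation}
Any family of solutions of this linear equation that is bounded in $L^2$, locally in time, has locally equi-Lipschitz Fourier coefficients. It therefore has a coefficientwise convergent subsequence. Since $A^\eps$ and $B^\eps$ converge strongly, we can pass to the limit in the equation as in Section \ref{sec:conv}.

\medskip
\emph{Step 3: the quantity $m_\eps=\sup_{t\ge0}e^{-\alpha t}\|W^\eps(t)\|$ is $O(\eps)$.} Write $B^\eps=U_\infty+R^\eps$. By \eqref{vertical},
\[
|(\cQ^\eps(W,U_\infty),W)|\le C\big(\|P_NW\|+N^{-1}\|\nh W\|\big)\|W\| .
\]
Apply Lemma \ref{stab} to $R^\eps$ and fix $N$ large. We obtain
\[
\ddt\|W^\eps\|^2\le\Big(g+\frac\alpha2\Big)\|W^\eps\|^2+C\|P_NW^\eps\|^2,\qquad g=C\big(\|R^\eps\|_1^8+\|\nh R^\eps\|_1^2\big).
\]
The norm $\|R^\eps\|_{X^1(\R_+)}$ is bounded, and $\|R^\eps(t)\|_1$ is small when $t$ is large and $\eps$ is small. Hence $\int_{t'}^tg\le C+\alpha(t-t')/2$ for small $\eps$. Gronwall's lemma gives
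\[
\|W^\eps(t)\|\le Ce^{Ct}\eps\qquad\text{and}\qquad m_\eps\le C\eps+C\sup_{t\ge0}e^{-\alpha t}\|P_NW^\eps(t)\| .
\]
Suppose that $m_\eps/\eps\to\infty$ along a sequence. By the second inequality there are times $t_\eps$ with $e^{-\alpha t_\eps}\|P_NW^\eps(t_\eps)\|\ge m_\eps/C$, and by the first $t_\eps\to\infty$. A subsequence of
\[
W^\eps(t+t_\eps)\big/\big(m_\eps e^{\alpha t_\eps}\big)
\]
then converges coefficientwise to a solution $Y$, on $\R$, of the equation linearized at $U_\infty$. It satisfies $\|Y(t)\|\le e^{\alpha t}$ and $P_NY(0)\ne0$, contrary to the choice of $\alpha$.

\medskip
\emph{Step 4: conclusion.} By Step 3 and \eqref{diff}, a subsequence of $W^\eps/\eps$ converges coefficientwise to a solution $W$ of the equation linearized at $U$, with $W(0)=W_0$ and $\|W(t)\|\le Ce^{\alpha t}$. Since $\ell(W_0)\ne0$ and $\gamma>\alpha$, this contradicts \eqref{growth}.\qed

\end{document}
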